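# A short mountain pass proof of the Zhang–Chen–Zou theorem on standing waves with critical growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Chen and Zou proved that $-\varepsilon^2\Delta v+V(x)v=f(v)$ has positive solutions concentrating at local minima of $V$, for a general continuous nonlinearity of critical growth. We give a short, self-contained proof of the full theorem. We subtract from the truncated energy a nonlocal term that restores the Palais–Smale condition at every level, so that the classical mountain pass theorem applies. Pohozaev's identity then shows that the extra term vanishes at the critical point. We use neither the subcritical theorem of Byeon and Jeanjean nor any existence or compactness result for ground states.

## 1. Introduction

Let $N\ge3$ and $2^*=2N/(N-2)$. Consider
$$-\varepsilon^2\Delta v+V(x)v=f(v),\qquad v>0,\qquad v\in H^1(\mathbb R^N),\tag{1}$$
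where $V$ and $f$ are continuous and satisfy the following conditions.

- **(V1)** $V_0:=\inf_{\mathbb R^N}V>0$.
- **(V2)** There is a bounded domain $O$ with $m:=\inf_OV<\min_{\partial O}V$.
- **(F1)** $f(t)/t\to0$ as $t\to0$.
- **(F2)** $f(t)/t^{2^*-1}\to\kappa>0$ as $t\to\infty$.
- **(F3)** $f(t)\ge\kappa t^{2^*-1}+\lambda t^{p-1}$ for $t\ge0$, where $\lambda>0$ and $p<2^*$, with $p>2$ if $N\ge4$ and $p>4$ if $N=3$.

Put $F(t)=\int_0^tf$ and $\mathcal M=\{x\in O:V(x)=m\}$. By (V2), $\mathcal M$ is a nonempty compact subset of $O$. The limit problem is
$$-\Delta U+mU=f(U),\qquad U>0,\qquad U\in H^1(\mathbb R^N).\tag{2}$$
A *least energy solution* of (2) is one that minimizes $L(U)=\int\big(\frac12|\nabla U|^2+\frac m2U^2-F(U)\big)$ among all solutions.

**Theorem** (Zhang–Chen–Zou [ZCZ]). *For every sufficiently small $\varepsilon>0$, problem (1) has a solution $v_\varepsilon$ that attains its maximum. For any choice of maximum points $x_\varepsilon$ of $v_\varepsilon$:*

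*(i) $\operatorname{dist}(x_\varepsilon,\mathcal M)\to0$ as $\varepsilon\to0$, and every sequence $\varepsilon_n\to0$ has a subsequence along which $v_\varepsilon(\varepsilon\,\cdot+x_\varepsilon)$ converges uniformly to a least energy solution of (2);*

*(ii) $v_\varepsilon(x)\le C\exp(-c|x-x_\varepsilon|/\varepsilon)$, with $c,C>0$ independent of $\varepsilon$.*

### Previous results and proofs

For subcritical $f$, del Pino and Felmer [dPF] obtained such solutions by applying the mountain pass theorem to a penalized functional. They assumed the Ambrosetti–Rabinowitz condition and monotonicity of $f(t)/t$. Jeanjean and Tanaka [JT2] weakened these assumptions. Ávila and Jeanjean [AJ] treated general nonlinearities, but only along some sequence $\varepsilon_n\to0$. The obstacle is to bound Palais–Smale sequences uniformly in $\varepsilon$.

Byeon and Jeanjean [BJ] obtained solutions for all small $\varepsilon$ under the Berestycki–Lions conditions by a local method. They prove that the set of ground states is compact up to translations and use it to build a set of approximate solutions. They then bound the gradient from below on an annular region around that set and run a deformation argument there.

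The proof in [ZCZ] carries this method over to critical growth. It takes the existence and mountain pass characterization of ground states from [ZZ], and their compactness from [BZZ]. It also needs three applications of a bubbling lemma of Benci and Cerami, an exhaustion by balls, a blow-up argument and a Moser iteration.

The shortest route previously known to me is the truncation method, written out for the fractional analogue in [JLZ] and [Ga, §5.5]. One proves that ground states exist, form a compact set and are uniformly bounded. One then truncates $f$, checks that the ground states are unchanged, and invokes the subcritical theorem. This still requires both the critical ground state theory and the whole local method of [BJ].

### What is new

The theorem is that of [ZCZ]; the contribution here is a proof that needs neither of those two bodies of work. The new device is the **negative** term
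$$-\frac14\Big(\int b(\varepsilon x)(u-a)_+^2\,dx-T\Big)_+^2$$
in the functional. It gives an inequality of Ambrosetti–Rabinowitz type, (10) below, on the whole space and uniformly in $\varepsilon$. A single energy inequality, (16), then shows that this term vanishes, that there is only one spike, that the spike lies at $\mathcal M$, and that it has least energy. The existence of a ground state of (2) is a by-product.

The term has the form of the Byeon–Wang penalization [BW], but it has the opposite sign, acts inside $O$, and serves a different purpose. Other modifications designed to bound Palais–Smale sequences appear in [JLC] and [LLZ].

The remaining ideas are known, and I prove what I need of them. They are the spatial cut-off of the nonlinearity [dPF, JT2], truncation above an a priori bound [JLZ, Ga], dilation paths [JT1], and the Brezis–Nirenberg test function [BN].

### Conventions and classical tools

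Only the values of $f$ on $[0,\infty)$ matter, so we set $f(t)=0$ for $t\le0$. Then $f\ge0$. Replacing $f(t)$ by $f(\theta t)/\theta$ for a suitable $\theta>0$, and translating, we may assume that $\kappa=1$ and $0\in\mathcal M$. Integrals are over $\mathbb R^N$ unless indicated, and
$$A(u)=\int|\nabla u|^2 .$$
Besides Rellich's theorem and the strong maximum principle, we use four classical facts.

**(MP)** *Mountain pass theorem* [AR, Wi]. Let $\Phi$ be a $C^1$ functional on a Hilbert space that satisfies the Palais–Smale condition. Suppose that $\Phi(0)=0$, that $\Phi(u)\ge\alpha\|u\|^2$ near $0$ for some $\alpha>0$, and that $\Phi$ takes a negative value. Then $\inf_\gamma\max_\gamma\Phi$, taken over all paths $\gamma$ from $0$ to $\{\Phi<0\}$, is a positive critical value.

**(S)** *Sobolev inequality* [Ta, Wi]. On $D^{1,2}(\mathbb R^N)$ we have $\int|u|^{2^*}\le(A(u)/S)^{2^*/2}$, where $S$ is the best constant. For a suitable $c_N>0$, the function $W=c_N(1+|x|^2)^{-(N-2)/2}$ satisfies $A(W)=\int W^{2^*}=S^{N/2}$.

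**(E)** *Interior estimate* [GT, Chapters 8–9]. If $u\in H^1(B_2(y))$ and $|\Delta u|\le C_0|u|$, then $u$ is $C^1$ and
$$\sup_{B_1(y)}\big(|u|+|\nabla u|\big)\le C(N,C_0)\,\|u\|_{L^2(B_2(y))}.$$

**(P)** *Regularity and Pohozaev's identity* [BK], [BL, §2]. Let $\psi$ be continuous with $|\psi(t)|\le C(|t|+|t|^{2^*-1})$, and let $\Psi(t)=\int_0^t\psi$. Every solution $U\in H^1(\mathbb R^N)$ of $-\Delta U=\psi(U)$ is bounded and satisfies $A(U)=2^*\int\Psi(U)$. Since also $A(U)=\int U\psi(U)$, its energy is
$$\tfrac12A(U)-\int\Psi(U)=\int\Big(\tfrac12U\psi(U)-\Psi(U)\Big)=\frac{A(U)}N .$$

## 2. Two lemmas on critical growth

**Lemma 1.** *There is a bounded nonnegative $\phi_0\in H^1(\mathbb R^N)$ such that*
$$A(\phi_0)<S^{N/2}<2^*\int\Big(F(\phi_0)-\frac m2\phi_0^2\Big).$$

*Proof.* For $R\ge2$, let $\tau=O(R^{2-N})$ be the value of $W$ on $|x|=R$, and put
$$\phi(x)=R^{(N-2)/2}\big(W(Rx)-\tau\big)_+ .$$
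Then $A(\phi)=\int_{B_R}|\nabla W|^2<S^{N/2}$. Set $\nu=\min\{2,N-2\}$ and $\sigma=N-p(N-2)/2$. The lower bound on $p$ in (F3) says exactly that $\sigma<\nu$.

By convexity, $(W-\tau)_+^{2^*}\ge W^{2^*}-2^*\tau W^{2^*-1}$, and $W^{2^*-1}$ is integrable. Hence $\int\phi^{2^*}\ge S^{N/2}-CR^{-\nu}$. Also
$$\int\phi^2\le R^{-2}\int_{B_R}W^2\le CR^{-\nu}\log R,\qquad \int\phi^p=R^{-\sigma}\int(W-\tau)_+^p\ge C^{-1}R^{-\sigma}.$$
By (F3),
$$2^*\int\Big(F(\phi)-\frac m2\phi^2\Big)\ge S^{N/2}+C^{-1}R^{-\sigma}-CR^{-\nu}\log R .$$
The right side exceeds $S^{N/2}$ for large $R$. ∎

**Lemma 2.** *There is $K\ge\sup\phi_0$ such that $U\le K$ for every nonnegative $U\in H^1\cap L^\infty(\mathbb R^N)$ satisfying*
$$0\le-\Delta U+mU\le f(U),\qquad A(U)\le A(\phi_0).$$

*Proof.* Otherwise there are such functions $U_n$ with $s_n=\sup U_n\to\infty$. Choose $z_n$ with $U_n(z_n)\ge s_n/2$, and put
$$w_n(x)=s_n^{-1}U_n\big(z_n+s_n^{-2/(N-2)}x\big).$$
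Then $0\le w_n\le1$, $w_n(0)\ge\frac12$ and $A(w_n)=A(U_n)$. By (F1) and (F2), uniformly on $\mathbb R^N$,
$$|\Delta w_n|\le Cw_n,\qquad -\Delta w_n\le s_n^{1-2^*}f(s_nw_n)\le w_n^{2^*-1}+o(1).$$
By (E), a subsequence converges locally uniformly, and weakly in $D^{1,2}$, to some $w\ge0$. The limit satisfies $w(0)\ge\frac12$, $A(w)\le A(\phi_0)$ and $-\Delta w\le w^{2^*-1}$. Testing the last inequality with $w$ gives
$$0<A(w)\le\int w^{2^*}\le(A(w)/S)^{2^*/2}.$$
Thus $A(w)\ge S^{N/2}>A(\phi_0)$, a contradiction. ∎

## 3. The modified functional

### The truncation

Put $\ell=V_0/4$. Using (F1), choose $a,\beta>0$ such that
$$f(t)\le\ell t\ \text{ on }[0,2a],\qquad f(t)\le(\ell+\beta)t\ \text{ on }[0,K+1].$$
Fix a continuous function $b:\mathbb R^N\to[0,\beta]$ that has compact support in $O$ and equals $\beta$ near $\mathcal M$. Define
$$g(x,t)=\min\{f(t),\,(\ell+b(x))t_+\},\qquad G(x,t)=\int_0^tg(x,s)\,ds .$$
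Write $g_0(t)$ and $G_0(t)$ for these functions at points where $b=\beta$. Then $0\le g(x,t)\le g_0(t)\le f(t)$, and
$$g(x,t)=f(t)\quad\text{if } t\le a,\quad\text{or if } b(x)=\beta\text{ and }t\le K+1.\tag{3}$$
Since $t\le2(t-a)$ for $t\ge2a$, we have $g(x,t)\le\ell t_++2b(x)(t-a)_+$ for all $t$. Therefore
$$G(x,t)\le\tfrac\ell2t^2+b(x)(t-a)_+^2 .\tag{4}$$

### The reference level

Let $\mathcal P$ be the set of $u\in H^1(\mathbb R^N)\setminus\{0\}$ such that
$$A(u)\le2^*\int\Big(G_0(u)-\frac m2u^2\Big),\tag{5}$$
and let $D=\inf_{\mathcal P}A$. By Lemma 1 and (3), $\phi_0\in\mathcal P$, so
$$D\le A(\phi_0)<S^{N/2}.\tag{6}$$
Replacing $u$ by $u(\cdot/t)$ multiplies the left side of (5) by $t^{N-2}$ and the right side by $t^N$. This has two consequences.

- **(D1)** *If (5) is strict, then $A(u)>D$.* Indeed, $u(\cdot/t)\in\mathcal P$ for some $t<1$.
- **(D2)** *$D$ is also the infimum of $A$ over $\mathcal P\cap C_c^\infty$.* Indeed, if $u\in\mathcal P$ and $t>1$, then (5) is strict for $u(\cdot/t)$, hence for all functions close to it in $H^1$. Now use density and let $t\downarrow1$.

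### The functional

Let $H_\varepsilon$ be the Hilbert space of those $u\in H^1(\mathbb R^N)$ for which
$$\|u\|_\varepsilon^2=\int\big(|\nabla u|^2+V(\varepsilon x)u^2\big)<\infty.$$
Note that $\ell\int u^2\le\frac14\|u\|_\varepsilon^2$. Set
$$T=4+\beta a^{2-2^*}S^{N/2},\qquad Q_\varepsilon(u)=\int b(\varepsilon x)(u-a)_+^2,\qquad \mu_\varepsilon(u)=\big(Q_\varepsilon(u)-T\big)_+,$$
and define
$$\boxed{\ \Phi_\varepsilon(u)=\frac12\|u\|_\varepsilon^2-\int G(\varepsilon x,u)-\frac14\mu_\varepsilon(u)^2 .\ }$$
The choice of $T$ comes from the following consequence of (S):
$$\int(u-a)_+^2\le a^{2-2^*}\int|u|^{2^*}\le a^{2-2^*}\big(A(u)/S\big)^{2^*/2}.\tag{7}$$

Since $g$ is continuous and $|g(x,t)|\le C|t|$, the functional $\Phi_\varepsilon$ is $C^1$. Its critical points solve
$$-\Delta u+V(\varepsilon x)u=h_\mu(\varepsilon x,u)\quad\text{with }\mu=\mu_\varepsilon(u),\tag{8}$$
where $h_\mu(x,t)=g(x,t)+\mu b(x)(t-a)_+$. For every $\mu\ge0$,
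$$0\le h_\mu(x,t)\le\big(\ell+(1+\mu)b(x)\big)t_+,\qquad h_\mu(x,t)\le\ell t_+\ \text{ if }t\le a.\tag{9}$$

**Lemma 3.** *For all small $\varepsilon$, the functional $\Phi_\varepsilon$ has a positive critical point $u_\varepsilon\in C^1(\mathbb R^N)$, and*
$$\limsup_{\varepsilon\to0}\Phi_\varepsilon(u_\varepsilon)\le D/N,\qquad\limsup_{\varepsilon\to0}\|u_\varepsilon\|_\varepsilon<\infty .$$

*Proof. The key inequality.* Let $u\in H_\varepsilon$, and write $Q=Q_\varepsilon(u)$ and $\mu=\mu_\varepsilon(u)$. Then $\int h_\mu(\varepsilon x,u)u\ge\mu Q$. Also $\mu(Q-\mu)=\mu T$ and $Q\le T+\mu$. Using (4) and $T\ge4$, we get
$$\begin{aligned}
4\Phi_\varepsilon(u)-\Phi_\varepsilon'(u)u&=\|u\|_\varepsilon^2-4\int G(\varepsilon x,u)+\int h_\mu(\varepsilon x,u)u-\mu^2\\
&\ge\tfrac12\|u\|_\varepsilon^2-4Q+\mu T\\
&\ge\tfrac12\|u\|_\varepsilon^2-4T .
\end{aligned}\tag{10}$$

*The Palais–Smale condition.* Fix $\varepsilon$. By (10), any Palais–Smale sequence $(u_n)$ is bounded, and hence so is $\mu_n=\mu_\varepsilon(u_n)$. Along a subsequence, $w_n=u_n-u\rightharpoonup0$ for some $u\in H_\varepsilon$. By Rellich's theorem, $\int b(\varepsilon x)w_n^2\to0$ and $|w_n|\rightharpoonup0$ in $L^2$. So (9) gives
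$$\begin{aligned}
\|w_n\|_\varepsilon^2&=\int h_{\mu_n}(\varepsilon x,u_n)w_n+o(1)\\
&\le\int\big(\ell+Cb(\varepsilon x)\big)\big(w_n^2+|u||w_n|\big)+o(1)\le\tfrac14\|w_n\|_\varepsilon^2+o(1).
\end{aligned}$$
Thus $u_n\to u$.

*The mountain pass.* If $\|u\|_\varepsilon$ is small, then (7) gives $\mu_\varepsilon(u)=0$, and (4) and (7) give
$$\Phi_\varepsilon(u)\ge\tfrac38\|u\|_\varepsilon^2-C\|u\|_\varepsilon^{2^*}.$$
Take $\phi\in\mathcal P\cap C_c^\infty$. Define a continuous path in $H_\varepsilon$ by $\gamma(0)=0$ and $\gamma(t)=\phi(\cdot/t)$ for $0<t\le2$. All these functions are supported in one fixed ball. On that ball, $V(\varepsilon x)\to m$ uniformly, and $b(\varepsilon x)=\beta$ for small $\varepsilon$. Dropping the nonpositive last term of $\Phi_\varepsilon$ and using (5), we obtain
$$\Phi_\varepsilon(\gamma(t))\le\Big(\frac{t^{N-2}}2-\frac{t^N}{2^*}\Big)A(\phi)+o(1)$$
as $\varepsilon\to0$, uniformly in $t$. The bracket is negative at $t=2$, and its maximum is $1/N$, attained at $t=1$.

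So for all small $\varepsilon$, (MP) gives a critical point $u_\varepsilon\ne0$ at the mountain pass level. This level does not depend on $\phi$, so (D2) gives $\limsup\Phi_\varepsilon(u_\varepsilon)\le D/N$. The norm bound follows from (10).

Testing (8) with $\min\{u_\varepsilon,0\}$ gives $u_\varepsilon\ge0$. By (E) and the strong maximum principle, $u_\varepsilon$ is $C^1$ and positive. ∎

## 4. The limit $\varepsilon\to0$

Put $c=\sqrt{3\ell}$.

**Proposition 4.** *Every sequence $\varepsilon_n\to0$ has a subsequence along which $u_n=u_{\varepsilon_n}$ solves $-\Delta u_n+V(\varepsilon_nx)u_n=f(u_n)$ and*
$$\varepsilon_ny_n\to x_*\in\mathcal M,\qquad u_n(y_n+\cdot)\to U\ \text{uniformly},\qquad u_n(x)\le Ce^{-c|x-y_n|}.\tag{11}$$
*Here the $y_n$ are points with $u_n(y_n)\ge a$, the function $U$ is a least energy solution of (2), and $C$ is independent of $n$.*

*Proof.* We pass to subsequences without comment. By Lemma 3, $(u_n)$ is bounded in $H^1$. Hence $Q_n=Q_{\varepsilon_n}(u_n)$ and $\mu_n=\mu_{\varepsilon_n}(u_n)$ are bounded, and we may assume $\mu_n\to\mu$.

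**Step 1: finitely many spikes.** By (8) and (9), $|\Delta u_n|\le Cu_n$ in $O/\varepsilon_n$, with $C$ independent of $n$. Let
$$Z_n=\{y:\ \varepsilon_ny\in\operatorname{supp}b,\ \ u_n(y)\ge a\}.$$
The distance from $Z_n$ to the complement of $O/\varepsilon_n$ tends to infinity. So (E) gives
$$a\le u_n(y)\le C\|u_n\|_{L^2(B_2(y))}\le C'\qquad\text{for }y\in Z_n.\tag{12}$$
As $\int u_n^2$ is bounded, (12) bounds the cardinality of any subset of $Z_n$ whose points are at mutual distance at least $4$.

Take a maximal such subset. The balls of radius $4$ about its points cover $Z_n$. We may assume that its cardinality is constant, and that each mutual distance either stays bounded or tends to infinity. Keep one point from each group of points at bounded distance. This gives $y_n^1,\dots,y_n^k\in Z_n$ and $R>0$ with
$$Z_n\subset\bigcup_{j=1}^kB_R(y_n^j),\qquad|y_n^i-y_n^j|\to\infty\quad(i\ne j).$$

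We claim that
$$u_n(x)\le w_n(x):=C'e^{cR}\sum_{j=1}^ke^{-c|x-y_n^j|}\qquad\text{on }\mathbb R^N.\tag{13}$$
On $Z_n$ this follows from (12). Outside $Z_n$, (9) gives $h_{\mu_n}(\varepsilon_nx,u_n)\le\ell u_n$. The function $z=(u_n-w_n)_+$ belongs to $H_{\varepsilon_n}$ and vanishes on $Z_n$. Since $V-\ell\ge c^2$ and $-\Delta w_n+c^2w_n\ge0$, testing with $z$ gives
$$\int(\nabla u_n\cdot\nabla z+c^2u_nz)\le0\le\int(\nabla w_n\cdot\nabla z+c^2w_nz).$$
Subtracting, we find $z=0$, which proves (13). In particular $k\ge1$, because $u_n>0$.

**Step 2: the profiles.** By (E), we may assume that $\varepsilon_ny_n^j\to x^j\in\operatorname{supp}b\subset O$, and that $u_n(y_n^j+\cdot)\to U_j$ locally uniformly and weakly in $H^1$. Then $U_j\ge0$, $U_j(0)\ge a$, and
$$-\Delta U_j+V(x^j)U_j=h_\mu(x^j,U_j).\tag{14}$$
For every continuous $q$ with $|q(x,t)|\le Ct^2$, we have
$$\int q(\varepsilon_nx,u_n)\longrightarrow\sum_{j=1}^k\int q(x^j,U_j).\tag{15}$$
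Indeed, for fixed $\rho$ the balls $B_\rho(y_n^j)$ are eventually disjoint, and on each of them the translated integrand converges uniformly. By (13), the integral outside these balls is at most $C\int_{|x|>\rho}e^{-2c|x|}$ in absolute value. Let $n\to\infty$ and then $\rho\to\infty$.

**Step 3: the nonlocal term vanishes.** Put
$$q_\mu(x,t)=\tfrac12t\,h_\mu(x,t)-\int_0^th_\mu(x,s)\,ds.$$
Since $\Phi_{\varepsilon_n}'(u_n)u_n=0$ and $Q_n\ge\mu_n$,
$$\Phi_{\varepsilon_n}(u_n)=\int q_{\mu_n}(\varepsilon_nx,u_n)+\tfrac12\mu_nQ_n-\tfrac14\mu_n^2\ \ge\ \int q_\mu(\varepsilon_nx,u_n)+o(1).$$
Here we also used $|q_{\mu_n}-q_\mu|\le\beta|\mu_n-\mu|t^2$.

Equation (14) is autonomous, so (P) gives $\int q_\mu(x^j,U_j)=A(U_j)/N$. By (15) and Lemma 3,
$$\sum_{j=1}^kA(U_j)\le D .\tag{16}$$
Now (15), (7), (16) and (6) give
$$\lim Q_n=\sum_jb(x^j)\int(U_j-a)_+^2\le\beta a^{2-2^*}(D/S)^{2^*/2}\le\beta a^{2-2^*}S^{N/2}<T .$$
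Hence $\mu_n=0$ for large $n$, and $\mu=0$.

**Step 4: there is one spike, and it lies at $\mathcal M$.** Apply (P) to (14), now with $\mu=0$. Since $G\le G_0$ and $V(x^j)\ge m$,
$$A(U_j)=2^*\int\Big(G(x^j,U_j)-\frac{V(x^j)}2U_j^2\Big)\le2^*\int\Big(G_0(U_j)-\frac m2U_j^2\Big).$$
Thus $U_j\in\mathcal P$ and $A(U_j)\ge D$. By (D1), $A(U_j)>D$ if $V(x^j)>m$. Since each $A(U_j)$ is positive, (16) forces
$$k=1,\qquad A(U_1)=D,\qquad V(x^1)=m .$$
Write $y_n=y_n^1$, $x_*=x^1$ and $U=U_1$. Locally uniform convergence and (13) now give (11).

**Step 5: the truncation is inactive.** We have $-\Delta U+mU=g_0(U)$, with $0\le g_0\le f$ and $A(U)=D\le A(\phi_0)$. Lemma 2 gives $U\le K$. By (3) and the strong maximum principle, $U$ solves (2).

By (11), for large $n$ we have $u_n\le K+1$ everywhere, and $u_n\le a$ outside a ball $B_{R'}(y_n)$ of fixed radius. On that ball $b(\varepsilon_nx)=\beta$ for large $n$, because $\varepsilon_ny_n\to x_*\in\mathcal M$. So (3) gives $g(\varepsilon_nx,u_n)=f(u_n)$ on $\mathbb R^N$. As $\mu_n=0$, equation (8) is the required equation for $u_n$.

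**Step 6: $U$ has least energy.** By (P), every solution $\tilde U$ of (2) is bounded and has $L(\tilde U)=A(\tilde U)/N$. Suppose that $L(\tilde U)<L(U)$, that is, $A(\tilde U)<D$. Then Lemma 2 gives $\tilde U\le K$, so $F(\tilde U)=G_0(\tilde U)$. Pohozaev's identity now shows that $\tilde U\in\mathcal P$. Hence $A(\tilde U)\ge D$, a contradiction. ∎

### Proof of the Theorem

Put $v_\varepsilon(x)=u_\varepsilon(x/\varepsilon)$. For all small $\varepsilon$, this function solves (1) and tends to zero at infinity. Otherwise a sequence of exceptional values $\varepsilon_n\to0$ would contradict Proposition 4. In particular, $v_\varepsilon$ attains its maximum.

Let $\varepsilon_n\to0$, let $x_n$ be any maximum point of $v_{\varepsilon_n}$, and pass to a subsequence as in Proposition 4. Since $u_n(x_n/\varepsilon_n)\ge u_n(y_n)\ge a$, the decay estimate in (11) shows that $x_n/\varepsilon_n-y_n$ is bounded. We may assume that it converges to some $\xi$. Then (11) gives
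$$x_n\to x_*\in\mathcal M,\qquad v_{\varepsilon_n}(\varepsilon_n\cdot+x_n)\to U(\cdot+\xi)\ \text{uniformly},$$
and
$$\sup_n\,\sup_x\ v_{\varepsilon_n}(x)\,e^{c|x-x_n|/\varepsilon_n}<\infty .$$
The translate $U(\cdot+\xi)$ is again a least energy solution.

These conclusions hold along a subsequence of *every* such sequence $(\varepsilon_n,x_n)$. Therefore (i) holds, and (ii) holds with a single constant $C$ for all small $\varepsilon$. ∎

**Remark.** Condition (F3) was used only to obtain $f\ge0$ and Lemma 1. Condition (F2) was used only as an upper bound. Undoing the normalization $\kappa=1$, the proof therefore applies to every continuous $f\ge0$ satisfying (F1) and $\limsup_{t\to\infty}f(t)/t^{2^*-1}\le\kappa$, provided some bounded $\phi_0\in H^1\setminus\{0\}$ satisfies
$$A(\phi_0)\le2^*\int\Big(F(\phi_0)-\frac m2\phi_0^2\Big),\qquad A(\phi_0)<\kappa^{1-N/2}S^{N/2}.$$
If $F(t)>mt^2/2$ for some $t>0$, a dilated plateau function satisfies the first inequality [BL]. If $f$ is subcritical, the second then holds on taking $\kappa$ small. So the same proof gives the theorem of [BJ] for nonnegative $f$.
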